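\documentclass[10pt]{amsart}
\usepackage{amsthm,amsmath,amsfonts,amssymb}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Corollary}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{Remark}{Remark}[section]
\numberwithin{equation}{section}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}\,}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\d}{\,{\rm d}}
\newcommand{\e}{{\rm e}}
\newcommand{\var}{{\rm var}\,}
\newcommand{\tr}{{\rm tr}\,}
\newcommand{\tl}{\tilde\lambda_N}
\newcommand{\hl}{\hat\lambda_N}
\newcommand{\bmu}{\bar\mu}

\begin{document}

\title[Sharp asymptotics of the pathwise LSE]{Sharp conditions for consistency and asymptotic normality of the pathwise least-squares estimator for linear SPDEs with fractional noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
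We study the pathwise least-squares estimator (LSE) of K\v r\'i\v z and \v Snup\'arkov\'a for the drift of a diagonalizable SPDE with additive fractional noise, as the number of observed Fourier modes increases. For every Hurst index, arbitrary non-negative eigenvalues and arbitrary deterministic initial values, we give necessary and sufficient conditions for its consistency, strong consistency and asymptotic normality. This settles their conjecture on asymptotic normality. It holds whenever the estimator is consistent and $H\le 1/2$, and it holds for all $H$ when the parameter multiplies the leading operator. It fails in general, already for the three-dimensional heat equation. We also obtain an Edgeworth expansion and, for a leading-order parameter, the exact order of the error of normal approximation. Finally, we show for all $H$ that pathwise least squares applied to the whitened observations is strongly consistent and efficient whenever the parameter can be estimated consistently at all.
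\end{abstract}

\maketitle

\section{Introduction}

A drift parameter of a parabolic SPDE can often be recovered from a bounded time window if sufficiently many Fourier modes are observed. For white noise, the exact condition on the orders of the operators was found in \cite{HR95}. For fractional noise with Hurst index $H\ge1/2$ and zero initial condition, a necessary and sufficient condition for consistency and asymptotic normality of the maximum likelihood estimator (MLE) was given in \cite{CLP09}. All $H\in(0,1)$ are covered by the weighted minimum-contrast estimator of \cite{Kriz20}, whose theory is developed for a drift with a single operator.

Least-squares estimators for the fractional Ornstein--Uhlenbeck process were studied for long time horizons in \cite{HN10} and \cite{HNZ19}. They contain a Skorokhod integral, which cannot be evaluated from a trajectory. K\v r\'i\v z and \v Snup\'arkov\'a \cite{KS22} removed this obstacle in the spectral setting. Their \emph{pathwise LSE} solves a scalar equation which involves only the endpoints and the $L^2$-norms of the observed modes. Their main result \cite[Theorem 5.3]{KS22} states that it is strongly consistent if the initial condition is zero, the eigenvalues grow like powers and satisfy two further asymptotic conditions, and the Skorokhod-type (theoretical) LSE is strongly consistent. Supported by simulations, they conjectured asymptotic normality. We know of no later work on this conjecture. Related fixed-point estimators for independent copies of non-linear equations and for particle systems are analysed by contraction arguments in \cite{Marie}, \cite{ANS25} and \cite{ACM25}.

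In this paper we remove the hypotheses of \cite[Theorem 5.3]{KS22} and determine the limit law. The answers are expressed by two explicit sums $M_N$ and $V_N$, defined in \eqref{def:MV}. The pathwise LSE is consistent if and only if $V_N/M_N^2\to0$, and a series test decides strong consistency (Theorem \ref{thm:cons}). A consistent pathwise LSE is asymptotically normal if and only if $V_N\to\infty$. Otherwise its rescaled error converges almost surely to a non-Gaussian variable (Theorem \ref{thm:limit}). The second case occurs in the heat equation example of \cite{KS22}, in dimension three with $5/8<H\le3/4$. Theorem \ref{thm:edge} gives the first correction to the normal approximation.

These criteria show that the pathwise LSE can be inconsistent although the parameter is identifiable. The gap disappears when the noise is whitened before least squares is applied. The resulting estimator is the MLE of \cite{CLP09}, written in a pathwise form. Theorem \ref{thm:eff} extends their result to all $H\in(0,1)$ and to non-zero initial values.

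Our proofs treat the estimating function as a positive Gaussian quadratic form and bound its spectrum uniformly in the drift. Several ingredients are classical: the passage from a monotone estimating function to the law of its root, Prokhorov's blocking criterion for the strong law \cite{Pro59}, and exponential bounds for quadratic forms as in \cite{LM00}. The role of the third cumulant in optimal rates on Wiener chaos, and the associated threshold $H=2/3$, are known from \cite{BBNP12}.

Section \ref{sect:setup} fixes the model. Section \ref{sect:est} introduces the estimators and contains the basic estimates. Consistency is treated in section \ref{sect:cons}, limit laws and examples in section \ref{sect:limit}, and the efficient estimator in section \ref{sect:eff}. Section \ref{sect:concl} concludes. The facts on quadratic forms are proved in the Appendix.

\section{Problem setup}\label{sect:setup}

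\subsection{The model}
Let $B^H$ be a cylindrical fractional Brownian motion with index $H\in(0,1)$ on a separable Hilbert space, and let
\[
\d X(t)=\lambda AX(t)\d t+BX(t)\d t+\d B^H(t),\qquad \lambda>0.
\]
As in \cite{KS22}, there is an orthonormal basis with $Ae_k=-\alpha_ke_k$ and $Be_k=-\beta_ke_k$, where $\alpha_k,\beta_k\ge0$. With $\mu_k=\lambda\alpha_k+\beta_k$, the Fourier modes are
\begin{equation}\label{modes}
x_k(t)=a_k\e^{-\mu_kt}+y_k(t),\qquad y_k(t)=\int_0^t\e^{-\mu_k(t-s)}\d B_k^H(s),
\end{equation}
where the $B_k^H$ are independent fractional Brownian motions. The initial values $a_k$ are arbitrary real numbers. We work only with the system \eqref{modes}. To have the estimators defined we assume $\alpha_1>0$. No growth of the eigenvalues is assumed before section \ref{subsect:ex}.

Write $\hat u(\xi)=\int\e^{-i\xi t}u(t)\d t$. For a scalar two-sided fractional Brownian motion and an integrable $u$ of bounded variation we have (see \cite{PT00})
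\begin{equation}\label{spectral}
\var\int_\R u\d B^H=\|u\|_w^2:=\int_\R|\hat u(\xi)|^2w(\xi)\d\xi,\qquad w(\xi)=c_H|\xi|^{1-2H}.
\end{equation}

\subsection{Statistical problem}
The modes $x_1,\dots,x_N$ are observed on a fixed interval $[0,T]$, the index $H$ is known, and $N\to\infty$. Constants in $\lesssim$, $\asymp$ and $O(\cdot)$ depend only on $H,T,\lambda$, except that they may also depend on the constants in any explicitly stated assumption on the eigenvalues. Put $\bmu=1+\mu$ and, for $\ell=2,3$,
\[
\varphi_\ell(\mu)=\bmu^{-\ell}\int_1^{1+\bmu}\xi^{\ell(1-2H)}\d\xi\asymp
\begin{cases}
\bmu^{1-2H\ell},&H<\frac{\ell+1}{2\ell},\\
\bmu^{-\ell}\log(1+\bmu),&H=\frac{\ell+1}{2\ell},\\
\bmu^{-\ell},&H>\frac{\ell+1}{2\ell}.
\end{cases}
\]
In every case $\varphi_\ell(\mu)\gtrsim\bmu^{1-2H\ell}+\bmu^{-\ell}$. Define
\begin{equation}\label{def:MV}
\begin{aligned}
m_k&=\alpha_k^2\big(\bmu_k^{-2H}+a_k^2\bmu_k^{-1}\big),&\qquad M_N&=\sum_{k\le N}m_k,\\
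v_k&=\alpha_k^2\big(\varphi_2(\mu_k)+a_k^2\bmu_k^{-2H}\big),&\qquad V_N&=\sum_{k\le N}v_k.
\end{aligned}
\end{equation}
Comparison of the exponents gives
\begin{equation}\label{compare}
v_k\lesssim m_k\ \text{ if }H\ge1/2,\qquad m_k\lesssim v_k\ \text{ if }H\le1/2.
\end{equation}
We say that $\lambda$ is a \emph{leading-order parameter} if
\begin{equation}\label{lead}
\sup_k\,(1+\beta_k)/\alpha_k<\infty.
\end{equation}

\section{The estimators}\label{sect:est}

\subsection{Theoretical and pathwise LSE}
Let $y$ denote the process in \eqref{modes} with a generic drift $\mu\ge0$, and let $\sigma_\mu^2(t)=\var y(t)$. The compensator of \cite{KS22} is
\[
\Delta(\mu)=\tfrac12\sigma^2_\mu(T)+\mu\int_0^T\sigma^2_\mu(t)\d t .
\]
For $\Lambda>0$ put
\[
\Psi_N(\Lambda)=\sum_{k\le N}\alpha_k\Big[\frac{x_k^2(T)-a_k^2}{2}+(\Lambda\alpha_k+\beta_k)\int_0^Tx_k^2\d t-\Delta(\Lambda\alpha_k+\beta_k)\Big].
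\]
The \emph{pathwise LSE} $\tl$ is the largest positive zero of $\Psi_N$, and $\tl=0$ if there is none. This is the definition in \cite{KS22}, and by \eqref{Psi'} below there are at most two zeros. Further let
\[
Y_k=\tfrac12x_k^2(T)+\mu_k\int_0^Tx_k^2\d t,\qquad F_k=\alpha_k(Y_k-\E Y_k),\qquad G_k=\alpha_k^2\int_0^Tx_k^2\d t .
\]
Since $\E Y_k=\Delta(\mu_k)+a_k^2/2$, we have $\Psi_N(\lambda)=C_N:=\sum_{k\le N}F_k$. With $D_N=\sum_{k\le N}G_k$, the \emph{theoretical LSE} of \cite{KS22} is
\[
\hl=\lambda-C_N/D_N .
\]

\subsection{Estimates for a single mode}
Set $g(\mu)=H\int_0^T(T-u)u^{2H-1}\e^{-\mu u}\d u$.

\begin{Lemma}\label{lem:g}
For $\mu\ge0$ we have $\Delta'(\mu)=(1-2H)g(\mu)$, $\Delta(\mu)\lesssim\bmu^{1-2H}$ and
\begin{gather*}
\sigma_\mu^2(T)\asymp g(\mu)\asymp\bmu^{-2H},\qquad |g^{(j)}(\mu)|\lesssim\bmu^{-2H-j}\quad(j=1,2),\\
0\le\int_0^T\sigma_\mu^2(t)\d t-g(\mu)\lesssim\bmu^{-2H-1}.
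\end{gather*}
\end{Lemma}

\begin{proof}
If $\rho(r)=\int u(s)u(s+r)\d s$, integration by parts gives $\var\int u\d B^H=-2H\int_0^\infty r^{2H-1}\rho'(r)\d r$. For $u(s)=\e^{-\mu(t-s)}1_{[0,t]}(s)$ this reads
\[
\sigma_\mu^2(t)=H\int_0^tr^{2H-1}\big(\e^{-\mu r}+\e^{-\mu(2t-r)}\big)\d r .
\]
After integration in $t$, the first exponential contributes $g(\mu)$ and the second at most $H\min\{T,1/(2\mu)\}\int_0^Tr^{2H-1}\e^{-\mu r}\d r$. All the estimates follow. Computing $\frac12\partial_t\sigma_\mu^2+\mu\sigma_\mu^2$ and integrating, we get
\[
\Delta(\mu)=H\int_0^Tr^{2H-1}\e^{-\mu r}\big(1+\mu(T-r)\big)\d r.
\]
Differentiate in $\mu$ and use $\int_0^T\partial_r[r^{2H}(T-r)\e^{-\mu r}]\d r=0$. This gives the formula for $\Delta'$, which is also in \cite[Section 4]{KS22}.
\end{proof}

Let $\Gamma_\mu$ be the covariance operator of $y$ in $L^2(0,T)$. Let $\Sigma_\mu$ be that of $(y(T)/\sqrt2,\sqrt\mu\,y)$ in $\R\oplus L^2(0,T)$. For $\ell=2$, the order of the trace in the next lemma is known from \cite{HNZ19} and \cite{KS22}.

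\begin{Lemma}\label{lem:spec}
For $\mu\ge0$ and $\ell=2,3$,
\[
\bmu\|\Gamma_\mu\|+\|\Sigma_\mu\|\lesssim\bmu^{-\min\{2H,1\}},\qquad \tr\Sigma_\mu^\ell\asymp\varphi_\ell(\mu).
\]
\end{Lemma}

\begin{proof}
On a bounded range of $\mu$ both operators have bounded trace, and $\|\Sigma_\mu\|\ge\sigma_\mu^2(T)/2\gtrsim1$. So let $\mu$ be large. Write $y(t)=\bar y(t)-\e^{-\mu t}\bar y(0)$, where $\bar y$ is the stationary solution. By \eqref{spectral}, its covariance operator $\bar\Gamma$ on $L^2(0,T)$ satisfies
\[
\langle\bar\Gamma u,u\rangle=\int|\hat u|^2f\d\xi,\qquad f(\xi)=\frac{w(\xi)}{\mu^2+\xi^2}.
\]
Split $\bar\Gamma=\bar\Gamma_0+\bar\Gamma_1$ according to $|\xi|\le1$ and $|\xi|>1$. Then $\tr\bar\Gamma_0=T\int_{-1}^1f\lesssim\mu^{-2}$ and $\|\bar\Gamma_1\|\le2\pi\sup_{|\xi|>1}f\lesssim\mu^{-1-\min\{2H,1\}}$. Let $(u_j)$ be an orthonormal eigenbasis of $\bar\Gamma_1$. Jensen's inequality for the probability measures $|\hat u_j|^2\d\xi/2\pi$ and the identity $\sum_j|\hat u_j(\xi)|^2=T$ give
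\[
\tr\bar\Gamma_1^\ell\le(2\pi)^{\ell-1}T\int_{|\xi|>1}f^\ell\d\xi\lesssim\mu^{-\ell}\varphi_\ell(\mu).
\]
For a lower bound take the orthonormal functions $u_n(t)=T^{-1/2}\e^{2\pi int/T}$, $1\le n\le\mu$. Since $|\hat u_n(\xi)|\gtrsim1$ for $|\xi-2\pi n/T|\le\pi/T$,
\[
\tr\bar\Gamma^\ell\ge\sum_n\langle\bar\Gamma u_n,u_n\rangle^\ell\gtrsim\mu^{-2\ell}\sum_{n\le\mu}n^{\ell(1-2H)}\asymp\mu^{-\ell}\varphi_\ell(\mu).
\]
Thus $\mu\bar\Gamma$ has the properties claimed for $\Sigma_\mu$.

Write $(y(T)/\sqrt2,\sqrt\mu\,y)=LU$ and $(0,\sqrt\mu\,\bar y)=\bar LU$ with a common standard Gaussian sequence $U$. Then
\[
\|L-\bar L\|_{HS}^2\le\tfrac12\sigma_\mu^2(T)+\tfrac12\var\bar y(0)\lesssim\mu^{-2H}=o\big(\varphi_\ell(\mu)^{1/\ell}\big).
\]
The triangle inequalities for the operator norm and for the Schatten norm of order $2\ell$ transfer the bounds to $\Sigma_\mu=LL^*$. Finally $\mu\Gamma_\mu$ is a compression of $\Sigma_\mu$.
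\end{proof}

Both $\alpha_kY_k$ and $G_k$ are squared norms of Gaussian vectors, so Lemma \ref{lem:quad} applies to them and to their sums. The covariance operator associated with $\alpha_kY_k$ has norm $\nu_k:=\alpha_k\|\Sigma_{\mu_k}\|$.

\begin{Proposition}\label{prop:mom}
Uniformly in $k$,
\[
\E G_k\asymp m_k,\quad \var F_k\asymp v_k,\quad \var G_k\lesssim\min\{v_k,m_k^{3/2}\},\quad \nu_k^2\lesssim m_k,\quad\nu_k^3\lesssim v_k .
\]
If $a_k=0$, then $\E F_k^3\asymp\alpha_k^3\varphi_3(\mu_k)$. Under \eqref{lead} we also have
\[
\alpha_k\E Y_k\lesssim m_k,\qquad 1\lesssim v_k\lesssim m_k^{3/2}.
\]
\end{Proposition}

\begin{proof}
We drop the index $k$, assume $\alpha>0$, and use $\alpha\le\mu/\lambda$ throughout. The estimate of $\E G$ follows from Lemma \ref{lem:g}. By the product rule, the part of $Y$ that is linear in the noise equals
\begin{equation}\label{linear}
a\Big(\e^{-\mu T}y(T)+2\mu\int_0^T\e^{-\mu t}y(t)\d t\Big)=a\int_0^T\e^{-\mu t}\d B^H(t).
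\end{equation}
By time reversal its variance is $a^2\sigma_\mu^2(T)$. Hence $\var Y=2\tr\Sigma_\mu^2+a^2\sigma_\mu^2(T)$, and $\E F^3=8\alpha^3\tr\Sigma_\mu^3$ if $a=0$. Lemma \ref{lem:spec} gives the moments of $F$. It also gives $\nu\lesssim\alpha\bmu^{-\min\{2H,1\}}$, from which $\nu^2\lesssim m$ and $\nu^3\lesssim\alpha^2\bmu^{1-3\min\{2H,1\}}\lesssim v$.

By \eqref{linear}, $\var(2\mu\int_0^T\e^{-\mu t}y\d t)\le4\sigma_\mu^2(T)$. Therefore $\var(\mu\int_0^Tx^2\d t)\le4\var Y$, and $\var G\lesssim v$. By Lemma \ref{lem:quad}(a), $\var G\le4\alpha^2\|\Gamma_\mu\|\E G\lesssim m^{3/2}$.

Under \eqref{lead} we have $\alpha\asymp\bmu$. Then $v\gtrsim\alpha^2\bmu^{-2}\gtrsim1$ and $\alpha\E Y\lesssim\alpha(\bmu^{1-2H}+a^2)\lesssim m$. Finally $v\lesssim\nu\alpha\E Y\lesssim m^{3/2}$ by Lemma \ref{lem:quad}(a).
\end{proof}

\subsection{Location of the root}
By Lemma \ref{lem:g},
\begin{equation}\label{Psi'}
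\Psi_N'(\Lambda)=D_N-(1-2H)\sum_{k\le N}\alpha_k^2\,g(\Lambda\alpha_k+\beta_k).
\end{equation}
Define
\[
J_N=\E\Psi_N'(\lambda),\qquad s_N^2=\var C_N,\qquad\varepsilon_N=s_N/J_N .
\]
Since $0\le\sum_{k\le N}\alpha_k^2g(\mu_k)\le\E D_N$, the ratio $J_N/\E D_N$ lies between $1$ and $2H$. Consequently
\[
J_N\asymp M_N,\qquad s_N^2\asymp V_N,\qquad\varepsilon_N\asymp\sqrt{V_N}/M_N .
\]
With $\bar D_N=D_N-\E D_N$ and $\psi_N(h)=\E\Psi_N(\lambda+h)$, we have
\begin{equation}\label{decomp}
\Psi_N(\lambda+h)=\psi_N(h)+C_N+h\bar D_N,\qquad\psi_N(0)=0,\quad\psi_N'(0)=J_N .
\end{equation}
For $|h|\le\lambda/2$ we have $1+\mu_k+h\alpha_k\asymp\bmu_k$, so Lemma \ref{lem:g} yields
\begin{equation}\label{psi''}
|\psi_N''(h)|+|\psi_N'''(h)|\lesssim J_N .
\end{equation}
Fix $h_0\in(0,\lambda/2]$, depending only on $H,T,\lambda$, such that $|\psi_N'(h)-J_N|\le J_N/2$ for $|h|\le h_0$. Put $\Omega_N=\{|\bar D_N|\le J_N/4\}$. Proposition \ref{prop:mom} gives $\P(\Omega_N^c)\lesssim\varepsilon_N^2$.

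\begin{Lemma}\label{lem:root}
The following holds on $\Omega_N$.
\begin{itemize}
\item[(a)] For $|h|\le h_0$, we have $\tl\le\lambda+h$ if and only if $\Psi_N(\lambda+h)\ge0$.
\item[(b)] If $|C_N|<h_0J_N/4$, then $|\tl-\lambda|\le h_0$.
\item[(c)] If $|\tl-\lambda|\le h_0$, then $\tl-\lambda=-C_N/\tilde J_N$, where $\tilde J_N\in[J_N/4,2J_N]$ and $|\tilde J_N-J_N|\lesssim|\bar D_N|+J_N|\tl-\lambda|$.
\end{itemize}
\end{Lemma}

\begin{proof}
On $[\lambda-h_0,\lambda+h_0]$ we have $J_N/4\le\Psi_N'\le2J_N$. By \eqref{Psi'}, $\Psi_N'\ge D_N>0$ everywhere if $H\ge1/2$, and $\Psi_N'$ is increasing if $H<1/2$. In both cases $\Psi_N$ increases strictly to infinity on $[\lambda-h_0,\infty)$. This gives (a) and (b). Part (c) is the mean value theorem combined with \eqref{psi''}.
\end{proof}

\section{Consistency}\label{sect:cons}

For $j\ge1$ let $\mathcal K_j=\{k:2^{j-1}<M_k\le2^j\}$ and $V^{(j)}=\sum_{k\in\mathcal K_j}v_k$. Terms with $V^{(j)}=0$ are omitted from the series below.

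\begin{Theorem}\label{thm:cons}
Let $H\in(0,1)$. Statements {\rm(i)--(iii)} hold for $\tl$ and for $\hl$.
\begin{itemize}
\item[(i)] The estimator converges to $\lambda$ in probability if and only if $V_N/M_N^2\to0$.
\item[(ii)] It converges to $\lambda$ almost surely if and only if $M_N\to\infty$ and
\begin{equation}\label{test}
\sum_{j}\exp\big(-\delta\,4^j/V^{(j)}\big)<\infty\qquad\text{for every }\delta>0 .
\end{equation}
\item[(iii)] For $H\ge1/2$, both conditions are equivalent to $M_N\to\infty$. Under \eqref{lead}, both hold for every $H$.
\item[(iv)] In the case of strong consistency, almost surely
\[
\frac{\hl-\lambda}{\tl-\lambda}=\frac{J_N}{\E D_N}\,\big(1+o(1)\big).
\]
The limit is $2H$ if in addition $\mu_k\to\infty$ and $\sum_{k\le N}\alpha_k^2a_k^2/\bmu_k=o(M_N)$.
\end{itemize}
\end{Theorem}

\begin{proof}
(i) If $\varepsilon_N\to0$, then $C_N/J_N$ and $\bar D_N/J_N$ tend to zero in $L^2$. So $\hl$ is consistent, and so is $\tl$ by Lemma \ref{lem:root}. Conversely, let $\lambda_N$ be either estimator. On the event $|\lambda_N-\lambda|\le\lambda/2$, the definition of $\hl$, or \eqref{Psi'} in the case of $\tl$, gives
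\[
|C_N|\lesssim|\lambda_N-\lambda|\,(D_N+M_N).
\]
The sequence $D_N/M_N$ is bounded in $L^1$, so consistency forces $C_N/M_N\to0$ in probability. Lemma \ref{lem:quad}(a) and the Paley--Zygmund inequality give $\P(C_N^2\ge s_N^2/2)\ge1/60$. Hence $s_N/M_N\to0$.

(ii) Since $V_N\ge v_1>0$, consistency implies $M_N\to\infty$, which we now assume. Then
\[
\sum_k\frac{\var G_k}{M_k^2}\lesssim\sum_k\frac{m_k}{M_k^{3/2}}<\infty .
\]
By Kolmogorov's strong law, $\bar D_N/M_N\to0$ almost surely. In view of Lemma \ref{lem:root}, each estimator is therefore strongly consistent if and only if
\begin{equation}\label{slln}
C_N/M_N\to0\quad\text{almost surely}.
\end{equation}
Let $S_j=\sum_{k\in\mathcal K_j}F_k$. Then $\var S_j\asymp V^{(j)}$, and $\nu^{(j)}:=\max_{k\in\mathcal K_j}\nu_k\lesssim2^{j/2}$ by Proposition \ref{prop:mom}. Let $S_j^*$ be the largest absolute value of a partial sum of $S_j$. Lemma \ref{lem:quad}(b) gives, for some $c>0$,
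\[
\P(S_j^*\ge\delta2^j)\le2\exp\big(-c\delta^24^j/V^{(j)}\big)+2\exp\big(-c\delta2^{j/2}\big).
\]
So \eqref{test} implies $S_j^*=o(2^j)$ almost surely. Summation over the blocks gives \eqref{slln}.

Conversely, assume \eqref{slln}. Then $S_j/2^j\to0$ almost surely, and $\var S_j=o(4^j)$ by (i). The $S_j$ are independent, so $\sum_j\P(S_j\ge\delta2^j)<\infty$ for each $\delta>0$. For large $j$ with $V^{(j)}>0$ there are two possibilities. If $\delta2^j\le\var S_j/(32\nu^{(j)})$, Lemma \ref{lem:quad}(b) yields
\[
\exp\big(-c'\delta^24^j/V^{(j)}\big)\le4\,\P(S_j\ge\delta2^j),
\]
with $c'$ independent of $\delta$ and $j$. Otherwise $4^j/V^{(j)}\gtrsim2^{j/2}/\delta$. In both cases the terms $\exp(-c'\delta^24^j/V^{(j)})$ are summable. As $\delta$ is arbitrary, \eqref{test} follows.

(iii) For $H\ge1/2$, \eqref{compare} gives $V^{(j)}\lesssim2^j$ whenever $M_N\to\infty$. Under \eqref{lead}, Proposition \ref{prop:mom} gives $M_N\gtrsim N$ and $V^{(j)}\lesssim2^{3j/2}$. Either bound implies \eqref{test}.

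(iv) By Lemma \ref{lem:root}(c), the ratio eventually equals $\tilde J_N/D_N$. Moreover $\tilde J_N/J_N\to1$ and $D_N/\E D_N\to1$ almost surely. Under the additional conditions, Lemma \ref{lem:g} shows that
\[
0\le\E D_N-\sum_{k\le N}\alpha_k^2g(\mu_k)\lesssim\sum_{k\le N}\alpha_k^2\big(\bmu_k^{-2H-1}+a_k^2\bmu_k^{-1}\big)=o(M_N).
\]
Thus $J_N/\E D_N\to2H$ by \eqref{Psi'}.
\end{proof}

\begin{Remark}
For $H<1/2$ the two kinds of consistency differ. Take $a_k=0$, $\beta_k=k$ and $\alpha_k^2=\log\log(k+2)$. For large $N$,
\[
M_N\asymp N^{1-2H}\log\log N,\qquad V_N\asymp N^{2-4H}\log\log N,
\]
so the estimators are consistent. But $4^j/V^{(j)}\asymp\log j$, and \eqref{test} fails.
\end{Remark}

\section{Limit distribution}\label{sect:limit}

\subsection{Asymptotic normality}
Let $\Phi$ and $\phi$ be the standard normal distribution function and density, and put $\kappa_N=\E C_N^3/s_N^3$. Lemma \ref{lem:quad}(a) and the bound $\nu_k^3\lesssim v_k$ give
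\begin{equation}\label{kappa}
0<\kappa_N\le6\max_{k\le N}\nu_k/s_N\lesssim V_N^{-1/6}.
\end{equation}

\begin{Theorem}\label{thm:limit}
Suppose that $\tl$ is consistent.
\begin{itemize}
\item[(i)] If $V_N\to\infty$, then $(\tl-\lambda)/\varepsilon_N\to\mathcal N(0,1)$ in distribution. The condition $V_N\to\infty$ is automatic if $H\le1/2$ or if \eqref{lead} holds.
\item[(ii)] If $V_N$ is bounded, then $\tl$ is strongly consistent and
\[
J_N(\tl-\lambda)\to-C_\infty:=-\sum_{k=1}^\infty F_k\quad\text{almost surely}.
\]
Here $\E C_\infty=0$ and $\E C_\infty^3>0$. No deterministic centring and scaling of $\tl$ has a non-degenerate Gaussian limit.
\end{itemize}
\end{Theorem}

\begin{proof}
(i) By \eqref{kappa} and Lemma \ref{lem:quad}(c), $C_N/s_N\to\mathcal N(0,1)$. Since $\varepsilon_N\to0$, Lemma \ref{lem:root}(c) applies with probability tending to one, and $\tilde J_N/J_N\to1$ in probability. Slutsky's lemma gives the limit. If $H\le1/2$, then $V_N\gtrsim M_N\to\infty$ by \eqref{compare}. Under \eqref{lead} we have $V_N\gtrsim N$.

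(ii) The series of the independent centred variables $F_k$ converges almost surely. It is bounded in $L^4$ by Lemma \ref{lem:quad}(a), so it also converges in $L^3$, and $\E C_\infty^3=\sum_k\E F_k^3>0$. As $M_N\to\infty$, \eqref{slln} holds. Hence $\tl$ is strongly consistent and $\tilde J_N/J_N\to1$ almost surely. Lemma \ref{lem:root}(c) identifies the limit. The last assertion follows from the convergence of types theorem.
\end{proof}

\begin{Remark}
Suppose that $\tl$ is strongly consistent, $V_N\to\infty$ and $V_{N+1}/V_N\to1$. Then the exact almost sure speed is given by
\[
\limsup_{N\to\infty}\frac{|\tl-\lambda|}{\varepsilon_N\sqrt{2\log\log V_N}}=1 .
\]
Indeed, by \cite{Pet66}, a sum of independent centred variables with variance $s_N^2$ obeys the law of the iterated logarithm if $s_N\to\infty$, $s_{N+1}/s_N\to1$, and the uniform error in the central limit theorem is $O((\log s_N)^{-1-\delta})$ for some $\delta>0$. By \eqref{kappa} and Lemma \ref{lem:quad}(c) this applies to $\pm C_N$, and $\tilde J_N/J_N\to1$ almost surely.
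\end{Remark}

\subsection{Accuracy of the normal approximation}
Set
\[
\theta_N=\varepsilon_N\Big(\frac{\psi_N''(0)}{2J_N}-\frac{{\rm cov}(C_N,D_N)}{s_N^2}\Big).
\]
By \eqref{psi''} and Proposition \ref{prop:mom}, $|\theta_N|\lesssim\varepsilon_N$. Let $P_N(x)=\P(\tl-\lambda\le x\varepsilon_N)$.

\begin{Theorem}\label{thm:edge}
For every $N$,
\[
\sup_{x\in\R}\Big|P_N(x)-\Phi(x)-\phi(x)\Big(\frac{\kappa_N}{6}(x^2-1)+\theta_Nx^2\Big)\Big|\lesssim(\kappa_N+\varepsilon_N)^{4/3}.
\]
In particular $\sup_x|P_N(x)-\Phi(x)|\lesssim\kappa_N+\varepsilon_N$. Under \eqref{lead}, for all large $N$,
\begin{equation}\label{BE}
\sup_{x\in\R}|P_N(x)-\Phi(x)|\asymp\kappa_N .
\end{equation}
\end{Theorem}

\begin{proof}
Put $\delta=\kappa_N+\varepsilon_N$. We may assume that $\delta$ is smaller than a suitable constant, since otherwise the upper bounds are trivial. Let $|x|\le\delta^{-1/3}$ and $h=x\varepsilon_N$, so that $|h|\le\delta^{2/3}\le h_0$. Write $C_N(h)=C_N+h\bar D_N$. Lemma \ref{lem:root}(a) and \eqref{decomp} give
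\[
P_N(x)=\P\big(C_N(h)\ge-\psi_N(h)\big)+O(\delta^2).
\]
Because $\mu_k+h\alpha_k\ge0$, the variable $C_N(h)$ is again a centred squared norm of a Gaussian vector. Let $s(h)^2$ be its variance and $\kappa(h)=\E C_N(h)^3/s(h)^3$. Lemma \ref{lem:quad}(c) yields
\begin{equation}\label{step}
P_N(x)=\Phi(z)+\frac{\kappa(h)}6(z^2-1)\phi(z)+O\big(\kappa(h)^{4/3}+\delta^2\big),\qquad z=\frac{\psi_N(h)}{s(h)} .
\end{equation}
Since $\var D_N\lesssim s_N^2$, we have $s(h)=s_N\big(1+h\,{\rm cov}(C_N,D_N)/s_N^2+O(h^2)\big)$. Together with \eqref{psi''} this gives
\[
z=x+\theta_Nx^2+O(\delta^2|x|^3).
\]

To estimate $\kappa(h)$, represent $C_N$ and $\bar D_N$ as in \eqref{form}, over the same Gaussian sequence, by pairs $(K,b)$ and $(K',b')$. Then $0\le\lambda K'\le K$ and $\|K'\|_{HS}^2+\|b'\|^2\lesssim s_N^2$. Also $\|K\|\le\kappa_N^{1/3}s_N$ by Lemma \ref{lem:quad}(a). The third moment
\[
\E C_N(h)^3=8\,\tr(K+hK')^3+6\big\langle(K+hK')(b+hb'),b+hb'\big\rangle
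\]
therefore has derivative $O(\|K\|s_N^2)=O(\kappa_N^{1/3}s_N^3)$ in $h$. It follows that
\[
|\kappa(h)-\kappa_N|\lesssim|h|\kappa_N^{1/3}\le|x|\delta^{4/3}\le\delta .
\]
Now $|z-x|\lesssim\delta x^2\le\delta^{1/3}$. We expand \eqref{step} at $x$, and the Gaussian factor absorbs all powers of $|x|$. This proves the expansion for $|x|\le\delta^{-1/3}$. For larger $|x|$ the approximating function is within $O(\delta^{4/3})$ of $0$ or $1$. The same is true of $P_N$, by monotonicity and the expansion at $\pm\delta^{-1/3}$.

Under \eqref{lead}, Lemma \ref{lem:quad}(a) and Proposition \ref{prop:mom} give
\[
s_N^4\le\E C_N^3\sum_{k\le N}\alpha_k\E Y_k\lesssim J_N\,\E C_N^3 .
\]
This means $\varepsilon_N\lesssim\kappa_N$, and $\kappa_N\to0$ by \eqref{kappa}. The upper bound in \eqref{BE} follows. The lower bound is the expansion at $x=0$.
\end{proof}

\subsection{Example}\label{subsect:ex}
Let $a_k=0$, $\alpha_k\asymp k^p$ and $\mu_k\asymp k^q$, where $0\le p\le q$ and $q>0$. Put
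\[
r=(2p+1)/q .
\]
For elliptic operators $A$ and $B$ of orders $n_A$ and $n_B$ in dimension $d$, this is $r=(2n_A+d)/\max\{n_A,n_B\}$.

\begin{Corollary}\label{cor:power}
In this setting consistency and strong consistency of $\tl$ are equivalent. They hold exactly when
\[
r>1\quad(\text{for }H<1/2),\qquad r\ge2H\quad(\text{for }H\ge1/2).
\]
In this range, $\tl$ fails to be asymptotically normal exactly when
\[
2H\le r<\min\{4H-1,\,2\}.
\]
\end{Corollary}

\begin{proof}
The series $\sum_k\alpha_k^2\mu_k^{-s}$ diverges if and only if $s\le r$. Hence $M_N\to\infty$ if and only if $r\ge2H$, and $V_N\to\infty$ if and only if $r\ge\min\{4H-1,2\}$. Let $H<1/2$. For $r=2H$, the sum $M_N$ grows logarithmically and $V_N$ grows like a power. For $r>2H$, we have $M_N\asymp N^{q(r-2H)}$ and $V_N/M_N^2\asymp N^{q(1-r)}$. If $r>1$, the last ratio is a negative power of $M_N$, so \eqref{test} holds. Apply Theorems \ref{thm:cons} and \ref{thm:limit}.
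\end{proof}

Consider the example of \cite[Section 5.3]{KS22}, namely
\[
\partial_tu=\lambda_1\Delta_\xi u-\lambda_2u+\dot B^H,\qquad u(0)=0,
\]
on a smooth bounded domain in $\R^d$ with Dirichlet boundary condition and $\lambda_1>0$.

For the diffusivity $\lambda_1$ we have $p=q=2/d$, and \eqref{lead} holds. The pathwise LSE is strongly consistent and asymptotically normal for all $H$ and $d$. By Theorems \ref{thm:cons} and \ref{thm:limit} this remains true for any initial condition, so it covers all the settings simulated in \cite{KS22}. For $u(0)=0$, Proposition \ref{prop:mom} and \eqref{BE} give
\[
\sup_x|P_N(x)-\Phi(x)|\asymp
\begin{cases}
N^{-1/2-1/d},&H<2/3,\\
N^{-1/2-1/d}\log N,&H=2/3,\\
N^{-1/2-3(3-4H)/d},&2/3<H<3/4,\\
N^{-1/2}(\log N)^{-3/2},&H=3/4,\\
N^{-1/2},&H>3/4 .
\end{cases}
\]

For the mean reversion $\lambda_2$ we have $p=0$ and $r=d/2$. The estimator is never consistent for $d=1$, and for $d=2$ it is consistent only when $H=1/2$. For $d\ge4$ it is always strongly consistent and asymptotically normal. For $d=3$ there are three regimes:
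\begin{itemize}
\item If $H\le5/8$, it is strongly consistent and asymptotically normal.
\item If $5/8<H\le3/4$, it is strongly consistent with a non-Gaussian limit. The error has exact order $N^{4H/3-1}$, or $1/\log N$ when $H=3/4$.
\item If $H>3/4$, it is inconsistent.
\end{itemize}
In the middle regime all hypotheses of \cite[Theorem 5.3]{KS22} are satisfied. So the conjecture of asymptotic normality is false in the generality of that theorem.

\begin{Remark}
For $d=3$ and $3/4<H<7/8$, strong consistency of $\hl$ is asserted in \cite[Section 5.3]{KS22} on the basis of Theorem 5.2(ii) there. In this range $M_N$ is bounded, so $\hl$ is not consistent. That statement needs the additional condition $M_N\to\infty$. Theorem 5.3 of \cite{KS22} assumes this condition and is not affected.
\end{Remark}

\section{An efficient pathwise LSE}\label{sect:eff}

In this section we assume $\mu_k\to\infty$, as in \cite{KS22} and \cite{CLP09}. Constants may depend on the sequence $(\mu_k)$.

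\subsection{Derivation of the estimator}
Put $\varrho=H-1/2$ and fix $\gamma$ with $\max\{\varrho,0\}<\gamma<H$. For $f\in C^\gamma[0,T]$ let
\[
Z[f](t)=k_H\int_0^ts^{-\varrho}(t-s)^{-\varrho}\d f(s),\qquad\tilde Z[f](t)=\int_0^ts^{2\varrho}\d Z[f](s).
\]
Both integrals are defined by integration by parts. In the first one, subtract $f(0)$ on $[0,t/2]$ and $f(t)$ on $[t/2,t]$. This gives $|Z[f](t)|\lesssim\|f\|_{C^\gamma}t^{\gamma-2\varrho}$, and then $|\tilde Z[f](t)|\lesssim\|f\|_{C^\gamma}t^\gamma$.

By \cite{NVV99}, for every $H\in(0,1)$ the constant $k_H>0$ can be chosen so that $Z[B_k^H](t)=\int_0^ts^{-\varrho}\d W_k(s)$ with a standard Wiener process $W_k$. Moreover, $B_k^H$ is recovered from $W_k$ by a linear non-anticipative transformation. Let $k_H'=k_H(1-2\varrho){\rm B}(1-\varrho,1-\varrho)$, with ${\rm B}$ the beta function, and define
\[
Q[f](t)=k_H'f(0)t^{-\varrho}+\tfrac12\big(t^{\varrho}Z[f](t)+t^{-\varrho}\tilde Z[f](t)\big).
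\]
Then $Q$ is a bounded operator from $C^\gamma$ to $L^2(0,T)$, and
\begin{equation}\label{KLB}
Z\Big[\int_0^\cdot f\Big](t)=\int_0^ts^{-\varrho}Q[f](s)\d s .
\end{equation}
This identity is due to Kleptsyna and Le Breton \cite{KL02} for $H\ge1/2$. To verify it for all $H$, note that for $f(t)=t^n$ both sides equal $k_H{\rm B}(n+1-\varrho,1-\varrho)t^{n+1-2\varrho}$. Then approximate $f$ by polynomials in a H\"older norm of slightly smaller order.

Write $Z_k,\tilde Z_k,Q_k$ for the transforms of $x_k$. By \eqref{KLB},
\[
Z_k(t)=\int_0^ts^{-\varrho}\d\zeta_k(s),\qquad\d\zeta_k=-\mu_kQ_k\d t+\d W_k .
\]
The last equation is a regression with white noise. It\^o's formula for the product $Z_k\tilde Z_k$ shows that
\[
\int_0^TQ_k\d\zeta_k=k_H'a_kZ_k(T)+\tfrac12\big(Z_k(T)\tilde Z_k(T)-T\big).
\]
The least-squares estimator in this regression is therefore
\[
\lambda_N^*=-\frac{\sum_{k\le N}\alpha_k\big[k_H'a_kZ_k(T)+\frac12(Z_k(T)\tilde Z_k(T)-T)+\beta_k\|Q_k\|_{L^2}^2\big]}{\sum_{k\le N}\alpha_k^2\|Q_k\|_{L^2}^2}.
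\]
It is explicit, and it is continuous in the $C^\gamma$-norms of the observed paths wherever the denominator is positive. We have $\lambda_N^*=\lambda-C_N^*/D_N^*$, where
\[
C_N^*=\sum_{k\le N}\alpha_k\int_0^TQ_k\d W_k,\qquad D_N^*=\sum_{k\le N}\alpha_k^2\|Q_k\|_{L^2}^2 .
\]
The processes $x_k$ and $\zeta_k$ determine each other. Also, $Q_k$ is a non-anticipative functional of $\zeta_k$ which lies in $L^2(0,T)$ almost surely for every drift, including zero. Hence Girsanov's theorem for processes of diffusion type \cite[Theorem 7.7]{LS01} applies. For the laws of the first $N$ modes it gives
\begin{equation}\label{lik}
\log\frac{\d\P^N_{\lambda+h}}{\d\P^N_\lambda}=-hC_N^*-\frac{h^2}2D_N^* .
\end{equation}
So $\lambda_N^*$ is the MLE considered in \cite{CLP09}, and $\mathcal I_N=\E D_N^*$ is the Fisher information.

\subsection{Consistency and efficiency}
The next lemma replaces the explicit Laplace transform used in \cite{CLP09}, which is the source of the restriction $H\ge1/2$ there.

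\begin{Lemma}\label{lem:Q}
Let $x(t)=a\e^{-\mu t}+y(t)$. For large $\mu$,
\[
\E\|Q[x]\|_{L^2}^2\asymp\mu^{-1}+a^2\mu^{2H-2},
\]
and the covariance operator of $Q[x]$ has norm $O(\mu^{-2})$.
\end{Lemma}

\begin{proof}
Let $\mathcal H$ be the completion of $C^1[0,T]$ in the norm $\|\cdot\|_w$, with functions extended by zero. Let $\|f\|_*=\sup\{|\int_0^Tfu\d t|:\|u\|_w\le1\}$ be the dual norm. It is the Cameron--Martin norm of $\int_0^\cdot f$ with respect to $B^H$. By \eqref{KLB}, shifting $B^H$ by $\int_0^\cdot f$ is the same as shifting $W$ by $\int_0^\cdot Q[f]$. Hence $\|Q[f]\|_{L^2}=\|f\|_*$.

We use two bounds on this norm, also for complex $f$. For any extension $f_1$ of $f$ to $\R$, Plancherel's theorem gives $\|f\|_*^2\lesssim\int|\hat f_1|^2w^{-1}$. Testing against the conjugate of $f$ gives $\|f\|_*\ge\|f\|_{L^2}^2/\|f1_{[0,T]}\|_w$. They imply
\begin{equation}\label{dual}
\|\e^{-\mu\,\cdot}\|_*^2\asymp\mu^{2H-2},\qquad\|\e^{i\xi\,\cdot}\|_*^2\asymp(1+|\xi|)^{2H-1}.
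\end{equation}
For the first relation, use the extension $\e^{-\mu t}1_{t\ge0}$ and $\sigma_\mu^2(T)\asymp\mu^{-2H}$. For the second, use the zero extension and the elementary bound
\[
\int_\R|\omega|^s(1+|\omega-\xi|)^{-2}\d\omega\lesssim(1+|\xi|)^s,\qquad s=\pm(2H-1).
\]

By Fubini's theorem $\int_0^Tuy\d t=\int Ru\d B^H$, where, with $\check e(s)=\e^{\mu s}1_{s\le0}$,
\[
Ru=\check e*u-\Big(\int_0^T\e^{-\mu t}u(t)\d t\Big)\check e .
\]
Thus the covariance of $y$ in $\mathcal H^*$ has norm $\|R\|^2$ and trace $\|R\|_{HS}^2$, with $R$ acting on $\mathcal H$. Regard both terms of $R$ as maps into functions on $\R$ with the norm $\|\cdot\|_w$. The second has rank one and norm $\|\e^{-\mu\cdot}\|_*\|\check e\|_w\asymp\mu^{H-1}\mu^{-H}=\mu^{-1}$. The first is a Fourier multiplier of modulus $(\mu^2+\xi^2)^{-1/2}$, so its norm is at most $\mu^{-1}$. For an orthonormal basis $(u_j)$ of $\mathcal H$ we have $\sum_j|\hat u_j(\xi)|^2=\|\e^{-i\xi\cdot}\|_*^2$. So by \eqref{dual} its squared Hilbert--Schmidt norm is
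\[
\int_\R\frac{\|\e^{-i\xi\cdot}\|_*^2\,w(\xi)}{\mu^2+\xi^2}\d\xi\asymp\mu^{-1}.
\]
Therefore $\|R\|\lesssim\mu^{-1}$ and $\|R\|_{HS}^2\asymp\mu^{-1}$. The mean of $x$ contributes $a^2\|\e^{-\mu\cdot}\|_*^2$.
\end{proof}

\begin{Theorem}\label{thm:eff}
For every $H\in(0,1)$,
\[
\mathcal I_N\asymp\sum_{k\le N}\alpha_k^2\big(\bmu_k^{-1}+a_k^2\bmu_k^{2H-2}\big).
\]
If $\mathcal I_N\to\infty$, then $\lambda_N^*$ is strongly consistent and $\sqrt{\mathcal I_N}(\lambda_N^*-\lambda)\to\mathcal N(0,1)$ in distribution. The model is then locally asymptotically normal with rate $\mathcal I_N^{-1/2}$, and $\lambda_N^*$ is asymptotically efficient. If $\mathcal I_N$ is bounded, no estimator is consistent both at $\lambda$ and at another parameter value.
\end{Theorem}

\begin{proof}
Put $i_k=\alpha_k^2\E\|Q_k\|_{L^2}^2$. The finitely many modes not covered by Lemma \ref{lem:Q} affect only the constants, because each $Q_k$ is a non-degenerate Gaussian element of $L^2(0,T)$. This gives the order of $\mathcal I_N$.

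The $k$-th term of $C_N^*$ is centred and has variance $i_k$. By Lemmas \ref{lem:Q} and \ref{lem:quad}(a), the $k$-th term of $D_N^*$ has variance $\lesssim\alpha_k^2\bmu_k^{-2}i_k\lesssim i_k$. Let $\mathcal I_N\to\infty$. Since $\sum_ki_k/\mathcal I_k^2<\infty$, Kolmogorov's strong law gives $C_N^*/\mathcal I_N\to0$ and $D_N^*/\mathcal I_N\to1$ almost surely. The variable $C_N^*$ is the terminal value of a continuous martingale with quadratic variation $D_N^*$. Hence $C_N^*/\sqrt{\mathcal I_N}\to\mathcal N(0,1)$. Now \eqref{lik} with $h=u/\sqrt{\mathcal I_N}$ is the local asymptotic normality expansion. The normalized error of $\lambda_N^*$ equals the normalized score $-C_N^*/\sqrt{\mathcal I_N}$ up to $o_\P(1)$, which is efficiency in the sense of H\'ajek and Le Cam.

By \eqref{lik}, the Kullback--Leibler divergence of $\P_\lambda^N$ from $\P_{\lambda+h}^N$ is $h^2\mathcal I_N/2$. An estimator consistent at both values would give events whose probabilities tend to $1$ under the first law and to $0$ under the second. This is impossible if the divergence is bounded.
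\end{proof}

\begin{Remark}
In the setting of Corollary \ref{cor:power}, $\mathcal I_N\to\infty$ if and only if $r\ge1$. So $\lambda_N^*$ is consistent while $\tl$ is not exactly in two cases: $r=1$ with $H<1/2$, and $1\le r<2H$ with $H>1/2$. For $p=q$ the optimal rate is $N^{-(q+1)/2}$, and $\varepsilon_N$ has this order if and only if $H<3/4$.
\end{Remark}

\section{Conclusions}\label{sect:concl}
For diagonalizable linear equations with known $H$, the sequences $m_k$ and $v_k$ decide whether the pathwise LSE is consistent, strongly consistent and asymptotically normal. For a leading-order parameter all three properties always hold. For a lower-order parameter and $H>1/2$, the variance of the estimating function may stay bounded while its slope diverges, and the limit is then not Gaussian. Whitening recovers the whole identifiable range and gives efficiency.

Two limitations remain. We have proved the two-sided bound \eqref{BE} only for a leading-order parameter. Also, the continuity shown for $\lambda_N^*$ is in a H\"older norm, whereas the estimating function of $\tl$ is continuous in the uniform norm.

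\appendix

\section{Gaussian quadratic forms}

Let $Y=\|\eta+LU\|^2$, where $\eta$ belongs to a separable Hilbert space, $L\ne0$ is a Hilbert--Schmidt operator and $U=(U_i)$ is a standard Gaussian sequence. With $K=L^*L$ and $b=2L^*\eta$,
\begin{equation}\label{form}
F:=Y-\E Y=\langle KU,U\rangle-\tr K+\langle b,U\rangle .
\end{equation}
Put $s^2=\var F$ and $\nu=\|K\|$, which is also the norm of the covariance operator $LL^*$. A sum of independent variables of this type is again of this type, and its $\nu$ is the maximum of the individual values.

\begin{Lemma}\label{lem:quad}
\begin{itemize}
\item[(a)] We have $s^2=2\tr K^2+\|b\|^2$ and $\E F^3=8\tr K^3+6\langle Kb,b\rangle$. Moreover,
\[
s^2\le4\nu\,\E Y,\quad 8\nu^3\le\E F^3\le6\nu s^2,\quad s^4\le\E Y\,\E F^3,\quad\E F^4\le15s^4 .
\]
\item[(b)] If $F$ is a finite sum of independent variables of the form \eqref{form}, and $F^*$ is the largest absolute value of a partial sum, then for $x>0$
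\[
\P(F^*\ge x)\le2\exp\big(-\min\{x^2/(4s^2),\,x/(8\nu)\}\big).
\]
If $s\le x\le s^2/(32\nu)$, then $\P(F\ge x)\ge\frac14\exp(-48x^2/s^2)$.
\item[(c)] With $\kappa=\E F^3/s^3$ and an absolute constant,
\[
\sup_x\Big|\P(F\le sx)-\Phi(x)+\frac\kappa6(x^2-1)\phi(x)\Big|\lesssim\kappa^{4/3}.
\]
\end{itemize}
\end{Lemma}

\begin{proof}
Diagonalize $K$, with eigenvalues $\omega_i\in[0,\nu]$, so that $F=\sum_i[\omega_i(U_i^2-1)+b_iU_i]$. For $|z|<1/(2\nu)$,
\[
\mathcal L(z):=\log\E\e^{zF}=\sum_{n\ge2}c_nz^n,\qquad c_n=\sum_i\Big(\frac{2^{n-1}}n\omega_i^n+2^{n-3}\omega_i^{n-2}b_i^2\Big).
\]
In particular $c_2=s^2/2$, $c_3=\E F^3/6$ and $0\le c_{n+1}\le2\nu c_n$.

(a) The formulas and the second and fourth inequalities are read off from $c_2,c_3,c_4$. The first inequality follows from $\E Y=\tr K+\|\eta\|^2$ and $\|b\|^2\le4\nu\|\eta\|^2$. For the third, combine $\tr K^2\le(\tr K\,\tr K^3)^{1/2}$ and $\|b\|^2=2\langle\eta,Lb\rangle\le2\|\eta\|\langle Kb,b\rangle^{1/2}$ with the Cauchy--Schwarz inequality.

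(b) We have $\mathcal L(t)\le t^2s^2$ for $|t|\le1/(4\nu)$, and $\mathcal L(t)\ge t^2s^2/2$ for $0\le t<1/(2\nu)$. Doob's inequality for the exponentials of the partial sums, with $|t|=\min\{x/(2s^2),1/(4\nu)\}$, gives the upper bound. For the lower bound take $t=4x/s^2\le1/(8\nu)$. By the Paley--Zygmund inequality,
\[
\P\big(\e^{tF}\ge\tfrac12\e^{\mathcal L(t)}\big)\ge\tfrac14\e^{2\mathcal L(t)-\mathcal L(2t)}\ge\tfrac14\e^{-3t^2s^2}.
\]
On this event $F\ge2x-s^2\log2/(4x)\ge x$.

(c) We may assume that $s=1$ and that $\kappa$ is small. Let $\chi(t)=\E\e^{itF}$ and $t_0=1/(8\nu)$. By (a), $t_0\ge\kappa^{-1/3}/4$. For $|t|\le t_0$ the bounds on $c_n$ give $|\mathcal L(it)+t^2/2|\le\min\{t^2/6,\kappa|t|^3\}$, and hence
\[
\big|\chi(t)-\e^{-t^2/2}\big(1+\kappa(it)^3/6\big)\big|\lesssim(\nu\kappa t^4+\kappa^2t^6)\e^{-t^2/3}.
\]
The modulus
\[
|\chi(t)|=\prod_i(1+4t^2\omega_i^2)^{-1/4}\exp\Big(-\frac{t^2b_i^2}{2(1+4t^2\omega_i^2)}\Big)
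\]
decreases in $|t|$. So $|\chi(t)|\le\e^{-t_0^2/3}\le\exp(-\kappa^{-2/3}/48)$ for $|t|\ge t_0$. Apply Esseen's smoothing inequality \cite[Section XVI.3]{Feller} with cut-off $\kappa^{-4/3}$. The range $|t|\le t_0$ contributes $O(\nu\kappa+\kappa^2)=O(\kappa^{4/3})$. The remaining range contributes $O(\log(1/\kappa)\exp(-\kappa^{-2/3}/48))$, and the cut-off contributes $O(\kappa^{4/3})$.
\end{proof}

\end{document}
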